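\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\dbm{d_{BM}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Short proofs of exact Banach--Mazur distances for $\ell_p$-sums and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grundbacher and Kobos expressed the Banach--Mazur distance from
$X_1 \oplus_p \ldots \oplus_p X_k$ to Euclidean space through the corresponding
distances of the summands. Their proof depends on a characterization of optimal
ellipsoids by contact points. We obtain the same formula, in full generality, from
H\"older's inequality and a single average over signs. A variant of the argument
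covers non-symmetric convex bodies. We also shorten the proofs of their two theorems
on single cones, and extend the one on planar symmetric bases to symmetric bases of
any dimension at distance at most $2$.
\end{abstract}

\section{Introduction and Results}

This note gives a short, self-contained proof of the formula of Grundbacher and Kobos
\cite{gk} for the distance between an $\ell_p$-sum and Euclidean space.

We start with the notation. All spaces are real and finite-dimensional. We write
$\|\cdot\|_p$ for the norm of $\ell_p^n$ and $\B_2^n$ for the unit ball of $\ell_2^n$.
The \emph{$\ell_p$-sum} $X_1 \oplus_p \ldots \oplus_p X_k$ is the product of the normed
spaces $X_i$ with the norm
\[
    \|(x^1, \ldots, x^k)\| = \big\| ( \|x^1\|, \ldots, \|x^k\| ) \big\|_p .
\]
Each $X_i$ is regarded as a subspace of the sum. The \emph{Banach--Mazur distance}
$\dbm(X,Y)$ is the minimum of $\|T\| \, \|T^{-1}\|$ over all isomorphisms
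$T \colon X \to Y$. Call a norm \emph{Euclidean} if it comes from an inner product.
Then $\dbm(X,\ell_2^n)$ is the least $d$ for which some Euclidean norm $|\cdot|$ on $X$
satisfies
\begin{equation}
\label{eq:def}
    \|x\| \leq |x| \leq d \, \|x\| \qquad \text{for all } x \in X.
\end{equation}
For \emph{convex bodies} $K, L \subseteq \R^n$ (compact, convex, with interior points),
$\dbm(K,L)$ is the least $d$ such that
\[
    K \subseteq L' \subseteq z + d(K-z)
\]
for some affine copy $L'$ of $L$ and some $z \in \R^n$. One can always take $z \in K$.
For $d = 1$ the point is arbitrary, and for $d>1$ it is the fixed point of a contraction
that maps $K$ into itself. General references are the monograph \cite{tomczakbook} and
the survey \cite{lassakszarek}.

The equality $\dbm(\ell_p^n,\ell_2^n) = n^{|1/2-1/p|}$ is classical \cite{gkm}, and
Tomczak-Jaegermann \cite[Proposition~2]{tomczaksymm} evaluated the distance to Euclidean
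space for certain sums of copies of $\ell_p^n$. Both results are contained in the
following theorem, which is the first and principal result of \cite{gk}.

\begin{theorem}[{\cite[Theorem~1.1]{gk}}]
\label{thm:main}
Let $X_1, \ldots, X_k$ be normed spaces of dimensions $n_1, \ldots, n_k \geq 1$, and put
$n = n_1 + \ldots + n_k$ and $d_i = \dbm(X_i,\ell_2^{n_i})$. For $p \in [1,\infty]$,
define $r \in [2,\infty]$ by $\frac1r = \left| \frac12 - \frac1p \right|$. Then
\[
    \dbm(X_1 \oplus_p \ldots \oplus_p X_k, \ell_2^n) = \|(d_1, \ldots, d_k)\|_r .
\]
\end{theorem}

The difficulty lies in the lower bound. The proof in \cite{gk}, the only earlier one
known to us, uses both directions of a theorem from \cite{gkader}, going back to Ader
\cite{ader}, that describes optimal ellipsoids by a matrix identity on contact points.
After reducing to $k=2$ and $2<p<\infty$, it builds contact points and weights for the
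sum out of those for the summands and verifies the identity block by block.

Our proof, given in Section~\ref{sec:sums}, needs neither that theorem nor a substitute
for it, and it treats all $k$ and all $p \in [2,\infty]$ at once. We fix a Euclidean norm
on the sum, pick in each summand one unit vector on which this norm is large, and average
over signs. Averaging over signs is the textbook way to bound $\dbm(\ell_p^n,\ell_2^n)$
from below, and it underlies the estimates by type and cotype (see
\cite{kwapien,tomczakbook}). The one additional observation is that the test vectors may
be chosen \emph{after} the Euclidean norm, so that the definition of $d_i$ supplies them.
The easy upper bound and the use of duality are the same as in \cite{gk}.

The argument adapts to convex bodies $C_i$ with $0$ in their interiors. Their
$\ell_p$-sum is the unit ball defined as above, with the gauges of the $C_i$ in place of
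norms.

\begin{theorem}
\label{thm:nonsym}
Let $C_i \subseteq \R^{n_i}$, $i = 1, \ldots, k$, be convex bodies with $0$ in their
interiors, and put $d_i = \dbm(C_i,\B_2^{n_i})$. For $p \in [2,\infty]$ and $n, r$ as
above,
\[
    \dbm(C_1 \oplus_p \ldots \oplus_p C_k, \B_2^n) \geq \|(d_1, \ldots, d_k)\|_r .
\]
Equality holds if $\B_2^{n_i} \subseteq C_i \subseteq d_i \B_2^{n_i}$ for all $i$, and it
always holds if $p = \infty$.
\end{theorem}

The first case of equality is \cite[Remark~2.5]{gk}, where it is derived from the
non-symmetric contact point theorem of \cite{gkjohn}.

Section~\ref{sec:cones} is independent of the above and concerns single cones. For a
convex body $B \subseteq \R^n$, let
\[
    \widehat{B} = \conv\big( (B \times \{0\}) \cup \{e\} \big) \subseteq \R^{n+1},
    \qquad e = (0,\ldots,0,1).
\]
Every $(n+1)$-dimensional cone over an affine copy of $B$ is an affine copy of
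$\widehat{B}$.

\begin{theorem}
\label{thm:cones}
Let $B_1, B_2 \subseteq \R^n$ be convex bodies. If both are centrally symmetric, or if
$B_2$ is a simplex, then
\[
    \min\{ \dbm(B_1,B_2), 2 \} \leq \dbm(\widehat{B}_1,\widehat{B}_2) \leq \dbm(B_1,B_2).
\]
In particular, $\dbm(\widehat{B}_1,\widehat{B}_2) = \dbm(B_1,B_2)$ whenever
$\dbm(B_1,B_2) \leq 2$.
\end{theorem}

Iterating the simplex case gives \cite[Theorem~1.4]{gk}. Two planar symmetric bodies are
at distance at most $2$, since each is within $\sqrt2$ of the disc by John's theorem
\cite{john}. Thus the symmetric case with $n=2$ gives \cite[Theorem~1.5]{gk}, while for
$n \geq 3$ it appears to be new. The method of projecting both cones onto a base is due to
\cite{gk}. Our contribution is Lemma~\ref{lem:apex}, which replaces the planar Lemma~4.1
of \cite{gk}, the subsequent case analysis, and the appeal to Stromquist's theorem
\cite{stromquist}. We do not revisit the results of \cite{gk} on double cones.

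\section{The Euclidean Distance of \texorpdfstring{$\ell_p$}{lp}-Sums}
\label{sec:sums}

Throughout this section, $D = \|(d_1, \ldots, d_k)\|_r$. For $p \geq 2$ we have
$\frac1r + \frac1p = \frac12$, so H\"older's inequality with its equality case reads
\begin{equation}
\label{eq:holder}
    D^2 = \max \Big\{ \sum_{i=1}^k d_i^2 t_i^2 \ : \ t_i \geq 0, \ \|t\|_p = 1 \Big\}.
\end{equation}
The maximum is attained at a multiple of $(d_1^{r/p}, \ldots, d_k^{r/p})$ if
$2 < p \leq \infty$, and at a coordinate vector if $p=2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X = X_1 \oplus_p \ldots \oplus_p X_k$ and $d = \dbm(X,\ell_2^n)$. Passing to dual
spaces replaces $p$ by its conjugate exponent and changes none of $d$, $d_i$, $r$. So we
may assume $p \geq 2$.

\emph{Upper bound.} Take Euclidean norms $|\cdot|_i$ on $X_i$ with
$\|\cdot\| \leq |\cdot|_i \leq d_i \|\cdot\|$. By $p \geq 2$ and \eqref{eq:holder}, every
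$x = (x^1, \ldots, x^k) \in X$ satisfies
\begin{equation}
\label{eq:upper}
    \|x\|^2
    \leq \sum_{i=1}^k \|x^i\|^2
    \leq \sum_{i=1}^k |x^i|_i^2
    \leq \sum_{i=1}^k d_i^2 \|x^i\|^2
    \leq D^2 \|x\|^2 .
\end{equation}
The middle term is the square of a Euclidean norm, so $d \leq D$.

\emph{Lower bound.} Take a Euclidean norm $|\cdot|$ on $X$ satisfying \eqref{eq:def}. Its
restriction to $X_i$ is Euclidean and dominates $\|\cdot\|$. By the minimality of $d_i$,
its maximum on the unit sphere of $X_i$ is therefore at least $d_i$. Choose $u^i \in X_i$
with $\|u^i\| = 1$ and $|u^i| \geq d_i$, and let $t$ attain the maximum in
\eqref{eq:holder}. For all signs $\varepsilon_i = \pm1$, the vector
$\sum_i \varepsilon_i t_i u^i$ has norm $\|t\|_p = 1$ in $X$, and so has Euclidean norm at
most $d$. When we average over the signs, the mixed inner products cancel:
\[
    d^2
    \geq \frac{1}{2^k} \sum_{\varepsilon \in \{\pm1\}^k}
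         \Big| \sum_{i=1}^k \varepsilon_i t_i u^i \Big|^2
    = \sum_{i=1}^k t_i^2 |u^i|^2
    \geq \sum_{i=1}^k t_i^2 d_i^2
    = D^2. \qedhere
\]
\end{proof}

\begin{remark}
The same proof works for complex normed spaces, with the distance measured to complex
Hilbert space.
\end{remark}

For non-symmetric bodies, signs are not available and we use the \emph{circumradius}
$R(A) = \min_z \max_{a \in A} |a-z|$ instead. Estimates for the circumradius of Minkowski
sums are well studied (see \cite{bfgk}), and we claim no novelty for the next lemma.

\begin{lemma}
\label{lem:radius}
Non-empty compact subsets $A, A'$ of a Euclidean space satisfy
$R(A+A')^2 \geq R(A)^2 + R(A')^2$.
\end{lemma}

\begin{proof}
Let $F(z) = \max_{a \in A} |a-z|^2$, and translate $A$ so that $F$ is minimal at $0$. For
$\theta \in (0,1)$, the identity
$|a-\theta z|^2 = (1-\theta)|a|^2 + \theta|a-z|^2 - \theta(1-\theta)|z|^2$ gives
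\[
    F(0) \leq F(\theta z) \leq (1-\theta)F(0) + \theta F(z) - \theta(1-\theta)|z|^2 .
\]
Subtracting $F(0)$, dividing by $\theta$ and letting $\theta \to 0$, we get
$F(z) \geq R(A)^2 + |z|^2$. Hence, for every $z$,
\[
    \max_{a \in A, \, a' \in A'} |a+a'-z|^2
    = \max_{a' \in A'} F(z-a')
    \geq R(A)^2 + \max_{a' \in A'} |z-a'|^2
    \geq R(A)^2 + R(A')^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsym}]
Let $C = C_1 \oplus_p \ldots \oplus_p C_k$ and $d = \dbm(C,\B_2^n)$. Choose a Euclidean
norm on $\R^n$ whose unit ball $E$ satisfies $E+u \subseteq C \subseteq dE+v$ for some
$u, v$, and measure circumradii in this norm. Regard $C_i$ as a subset of the $i$-th
coordinate subspace $Y_i \cong \R^{n_i}$.

The coordinate projection onto $Y_i$ fixes $E \cap Y_i$ and maps $C$ onto $C_i$, so $C_i$
contains a translate of $E \cap Y_i$. Intersecting the circumball of $C_i$ with $Y_i$
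shows that $C_i$ lies in a translate of $R(C_i)(E \cap Y_i)$. Thus $R(C_i) \geq d_i$. If
$t$ attains the maximum in \eqref{eq:holder}, then
$t_1 C_1 + \ldots + t_k C_k \subseteq C$, and Lemma~\ref{lem:radius} yields
\[
    d^2 \geq R(C)^2 \geq \sum_{i=1}^k t_i^2 R(C_i)^2 \geq D^2 .
\]

If $\B_2^{n_i} \subseteq C_i \subseteq d_i \B_2^{n_i}$ for all $i$, then \eqref{eq:upper}
holds for the gauges with $|\cdot|_i = \|\cdot\|_2$, so $d \leq D$. If $p = \infty$, then
$C = C_1 \times \ldots \times C_k$, and affine maps of the factors do not change $d$. We
may then assume that each $C_i$ contains a translate of $\B_2^{n_i}$ and lies in a
translate of $d_i \B_2^{n_i}$. In that position $C$ contains a translate of $\B_2^n$ and
lies in a translate of $D \B_2^n$.
\end{proof}

\section{The Distance Between Single Cones}
\label{sec:cones}

We write points of $\R^{n+1}$ as $(y,t)$ with $y \in \R^n$, and call $t$ the
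\emph{height}. Both lemmas below refer to inclusions
\begin{equation}
\label{eq:position}
    K = \widehat{B}_1
    \ \subseteq \ L = \conv(B \cup \{a\})
    \ \subseteq \ K' = z + d(K-z),
\end{equation}
where $d \geq 1$, $z \in K$, and $B \subseteq \R^{n+1}$ is an affine copy of $B_2$. The
affine map $(y,t) \mapsto (y-(1-t)q,t)$ preserves heights and takes $\widehat{B}_1$ to
the cone $\widehat{B_1-q}$. We are therefore free to put the origin at any point $q$ of
$B_1$.

The first lemma is the projection step of \cite[Lemmas~3.1~and~3.2]{gk}. A suitable
choice of $q$ removes the computations.

\begin{lemma}
\label{lem:project}
Suppose that \eqref{eq:position} holds with $d \leq 2$ and that $a$ has height at
least $1$. Then $\dbm(B_1,B_2) \leq d$.
\end{lemma}

\begin{proof}
The point $z$ lies on a segment joining $e$ to a point $(q,0)$ with $q \in B_1$. Moving
$q$ to the origin, we may assume that $0 \in B_1$ and $z = \tau e$ with $\tau \in [0,1]$.
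Then $K' = dK - (d-1)\tau e$, and the projection $P(y,t) = y$ gives
\[
    B_1 \subseteq P(L) \subseteq d B_1 .
\]
The point $a + (d-1)\tau e$ of $dK$ has some height $s \in [1,d]$, so
$P(a) \in (d-s)B_1 \subseteq B_1$. Hence $(P(a),0)$ lies in $K \subseteq L$. It differs
from $a$, so it equals $(1-\theta)b + \theta a$ for some $b \in B$ and
$\theta \in [0,1)$. Applying $P$ shows that $P(a) = P(b)$, and therefore $P(L) = P(B)$.
This set contains $B_1$, so it is $n$-dimensional and thus an affine copy of $B_2$.
\end{proof}

For symmetric bases, the condition on the height turns out to be automatic.

\begin{lemma}
\label{lem:apex}
Let $n \geq 2$, let $B_1$ and $B_2$ be centrally symmetric, and suppose that
\eqref{eq:position} holds with $d<2$. Then $a$ has height at least $1$.
\end{lemma}

\begin{proof}
We may assume that $B_1 = -B_1$. Write $a = (y^0,t_0)$ and suppose that $t_0<1$. Since
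$n \geq 2$, there is a linear functional $f$ on $\R^n$ with $f(y^0) = 0$ and
$f(B_1) = [-1,1]$. The affine functions
\[
    \lambda_1(y,t) = t, \qquad
    \lambda_2(y,t) = \frac{1-t+f(y)}{2}, \qquad
    \lambda_3(y,t) = \frac{1-t-f(y)}{2}
\]
add up to $1$, and each of them maps $K$ onto $[0,1]$. Consequently,
\begin{equation}
\label{eq:outer}
    \lambda_j \geq -(d-1)\lambda_j(z) \quad \text{on } K' \qquad (j=1,2,3).
\end{equation}
In particular $t_0 \geq -(d-1) > -1$. The values of the $\lambda_j$ at $a$ are $t_0$,
$\frac{1-t_0}{2}$ and $\frac{1-t_0}{2}$, so all three are smaller than $1$. But each
$\lambda_j$ takes the value $1$ on $K \subseteq L$, so there are points $b^j \in B$ with
$\lambda_j(b^j) \geq 1$. If $c$ is the centre of $B$, then $2c-b^j \in B \subseteq K'$,
and \eqref{eq:outer} gives
\[
    2\lambda_j(c) = \lambda_j(b^j) + \lambda_j(2c-b^j) \geq 1 - (d-1)\lambda_j(z).
\]
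Summing over $j$, we obtain $2 \geq 3-(d-1)$, which contradicts $d<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $d^* = \dbm(B_1,B_2)$ and $d = \dbm(\widehat{B}_1,\widehat{B}_2)$. After affine maps,
$0 \in B_1 \subseteq B_2 \subseteq d^* B_1$. Then
$\widehat{B}_1 \subseteq \widehat{B}_2 \subseteq d^* \widehat{B}_1$, so $d \leq d^*$.

It remains to show that $d<2$ implies $d^* \leq d$. Choose a position as in
\eqref{eq:position}. If $B_2$ is a simplex, which includes the case $n=1$, then so is
$L$. Since $e \in L$, some vertex of $L$ has height at least $1$, and we take this vertex
as $a$ and the opposite facet as $B$. If $n \geq 2$ and both bases are symmetric, then
$a$ has height at least $1$ by Lemma~\ref{lem:apex}. In both cases
Lemma~\ref{lem:project} gives $d^* \leq d$.
\end{proof}

\end{document}
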